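\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=25mm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage{dsfont}
\allowdisplaybreaks

\newcommand{\R}{\mathds R}
\newcommand{\Ee}{\mathds E}
\newcommand{\I}{\mathds 1}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of heat kernel estimates for confining potentials]
{\bfseries A short proof of the heat kernel estimates for fractional Schr\"odinger operators with confining potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the global two-sided heat kernel estimates of Chen, Kaleta and Wang for $-(-\Delta)^{\alpha/2}-V$, where $V$ is a confining potential with a doubling radial profile. All upper bounds, including the one for the ground state, come from one inequality, obtained by comparing $V$ with a constant in Duhamel's formula. No L\'evy system, boundary estimate or iteration is needed. The argument also gives heat kernel and Green function estimates when the threshold time is not almost monotone.
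\end{abstract}

\maketitle

\section{Introduction and main results}

Fix an integer $d\ge1$ and $\alpha\in(0,2)$, and let $X=\{X_t\}_{t\ge0}$ be the isotropic $\alpha$-stable process in $\R^d$, with generator $\mathcal L=-(-\Delta)^{\alpha/2}$. Its transition density $q$ is continuous and symmetric, and by \cite[Theorem 2.1]{BG} and scaling,
\begin{equation}\label{e:q}
q(t,x,y)\asymp t^{-d/\alpha}\wedge\frac{t}{|x-y|^{d+\alpha}}
\asymp\frac{t}{(t^{1/\alpha}+|x-y|)^{d+\alpha}},\quad t>0,\ x,y\in\R^d .
\end{equation}
Here $f_1\lesssim f_2$ means that $f_1\le cf_2$ with a constant independent of the time and space variables, and $f_1\asymp f_2$ means that $f_1\lesssim f_2\lesssim f_1$.

This paper concerns the Schr\"odinger operator $\mathcal L^V=\mathcal L-V$, where $V:\R^d\to[0,\infty)$ is a locally bounded Borel function subject to the following condition.

\medskip
\noindent\textbf{Assumption (H)}
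\begin{itemize}
\item[]{\it For some non-decreasing and unbounded function $g:[0,\infty)\to[1,\infty)$,
\[
g(2r)\lesssim g(r)\quad\text{for } r\ge0,\qquad V(x)\asymp g(|x|)\quad\text{for } |x|\ge1 .
\]}
\end{itemize}

Besides \eqref{e:q}, we quote only two qualitative facts, which define the objects to be estimated. First, the semigroup of $\mathcal L^V$ is given by
\[
T_t^Vf(x)=\Ee_x\left[\exp\left(-\int_0^tV(X_s)\,ds\right)f(X_t)\right]=\int_{\R^d}p(t,x,y)f(y)\,dy,
\]
where the heat kernel $p$ is jointly continuous and symmetric, $0<p\le q$, and the Chapman--Kolmogorov equation holds; see \cite[Theorem 2.5]{DC}. Second, the bottom $\lambda_1$ of the spectrum of $-\mathcal L^V$ is a positive eigenvalue. It has a continuous, strictly positive eigenfunction $\phi_1\in L^2(\R^d)$, the ground state, and $T_t^V\phi_1=e^{-\lambda_1t}\phi_1$ pointwise; see \cite{KK} or \cite[Section 2]{KS}.

Ground state estimates and intrinsic ultracontractivity for non-local operators with confining potentials were studied by Kulczycki and Siudeja \cite{KuS}, Kaleta and Kulczycki \cite{KK}, Kaleta and L\H{o}rinczi \cite{KL}, and Chen and Wang \cite{CW}; see \cite{KRS} for recent work on ground states of L\'evy-type operators. Kaleta and Schilling \cite{KS} found two-sided heat kernel bounds beyond a fixed time for a wide class of L\'evy processes. For $\Delta-V$, bounds valid at all times are in \cite{BK,CW2}. For $\mathcal L^V$, such bounds were first obtained by Chen, Kaleta and Wang \cite{CKW}, and we know of no other proof of their theorem. Our aim is to give a much shorter one.

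Some notation is needed for the statement. We write $\la x\ra=1+|x|$, $B_r=\{z\in\R^d:|z|\le r\}$ and
\[
H(x)=\frac{1}{g(|x|)\la x\ra^{d+\alpha}}.
\]
For $s\ge0$, the threshold time $t_0(s)$ is the unique positive solution $t$ of
\begin{equation}\label{e:t0}
e^{-tg(s)}=\frac{t}{(1+s)^\alpha}.
\end{equation}
For $x\in\R^d$ we abbreviate $g(x)=g(|x|)$ and $t_0(x)=t_0(|x|)$. We call $t_0$ almost increasing (almost decreasing) if
\begin{equation}\label{e:h}
C_*^{-1}h(s)\le t_0(s)\le C_*h(s),\quad s\ge0,
\end{equation}
for some $C_*\ge1$ and some continuous, strictly increasing (strictly decreasing) $h:[0,\infty)\to(0,\infty)$. In \cite{CKW} the function $h$ is also required to be doubling, which we do not use. For decreasing $h$ put
\[
s_0(t)=2\vee\inf\{s\ge0:h(s)\le t\},\qquad \inf\emptyset=-\infty .
\]
Since $p$ is symmetric, it is enough to consider $|x|\le|y|$.

\begin{theorem}[{\cite[Theorem 1.1]{CKW}}]\label{th:main}
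Assume {\bf (H)}. There are positive constants $C_0,\tilde C_0,C_1,\dots,C_5$ for which the following bounds hold whenever $|x|\le|y|$.
\begin{itemize}
\item[(1)] For $0<t\le C_0t_0(x)$,
\[
q(t,x,y)\left(1\wedge\frac1{tg(y)}\right)e^{-C_1tg(x)}\lesssim p(t,x,y)\lesssim q(t,x,y)\left(1\wedge\frac1{tg(y)}\right)e^{-C_2tg(x)}.
\]
\item[(2-i)] Let $t_0$ be almost increasing. For $t>C_0t_0(x)$,
\begin{equation}\label{e:iu}
p(t,x,y)\asymp e^{-\lambda_1t}H(x)H(y).
\end{equation}
\item[(2-ii)] Let $t_0$ be almost decreasing. For $C_0t_0(x)<t\le\tilde C_0$,
\begin{equation}\label{e:mid}
H(x)H(y)\int_{B_{s_0(t)}}e^{-C_3tg(z)}\,dz\lesssim p(t,x,y)\lesssim H(x)H(y)\int_{B_{s_0(C_4t)}}e^{-C_5tg(z)}\,dz,
\end{equation}
and \eqref{e:iu} holds for all $t>\tilde C_0$.
\end{itemize}
\end{theorem}

Parts (2-i) and (2-ii) will be read off from a single estimate in which the monotonicity of $t_0$ plays no role. Set
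\[
J(t,r)=1+\int_{B_r}e^{-tg(z)}\,dz .
\]

\begin{theorem}\label{th:large}
Assume {\bf (H)}. There are $K\ge1$ and $C_3,C_5>0$ such that for $|x|\le|y|$ and $t>Kt_0(x)$,
\[
e^{-\lambda_1t}H(x)H(y)J(C_3t,|x|)\lesssim p(t,x,y)\lesssim e^{-\lambda_1t}H(x)H(y)J(C_5t,|x|).
\]
\end{theorem}

As a by-product we estimate the Green function $G^V(x,y)=\int_0^\infty p(t,x,y)\,dt$. For almost monotone $t_0$ this is \cite[Theorem 1.3]{CKW}.

\begin{theorem}\label{th:green}
Assume {\bf (H)}. For $|x|\le|y|$ and $r=|x-y|>0$,
\[
G^V(x,y)\asymp r^{\alpha-d}\left(1\wedge\frac1{g(x)r^\alpha}\right)\left(1\wedge\frac1{g(y)r^\alpha}\right)Q\left(\frac1{g(x)r^\alpha}\right),
\]
where $Q(v)=1$ if $\alpha<d$, $Q(v)=1\vee\log v$ if $\alpha=d$, and $Q(v)=1\vee v^{(\alpha-d)/\alpha}$ if $\alpha>d$.
\end{theorem}

We add three remarks on the proof and its sources.
\begin{itemize}
\item[(1)] The proof in \cite{CKW} stops the process on leaving a ball and analyses the exit through the L\'evy system and the boundary estimates of \cite{CKS}. Beyond the threshold time it runs three iterations (Lemmas 4.1, 4.3 and 4.5 there), treats the two kinds of monotonicity separately, and takes the estimate $\phi_1\asymp H$ from \cite{KK}. None of this is used here, and $\phi_1\asymp H$ is proved along the way.

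\item[(2)] To bound a solution at a point $y$, we compare $V$ with a constant $\mu\asymp g(y)$ chosen so that $V\ge\mu$ outside $B_{|y|/2}$. The error term in Duhamel's formula then comes from points far from $y$, and is controlled by the mass of the solution in a ball (Lemma \ref{l:key}). We apply this to three solutions: $e^{-\lambda_1t}\phi_1$, $T^V_t1$ and $p(t,x,\cdot)$. For the first two, one integration closes the inequality, because $H$ is integrable. The mass of the third is at most $T_t^V1(x)$.

\item[(3)] Several ingredients are known. Duhamel's formula is a standard tool for fractional Schr\"odinger kernels, see e.g.\ \cite{BGJP,JW}. Comparison with a constant potential is familiar from the study of eigenfunctions; see \cite{CMS}, and \cite{B} for a short resolvent argument for $\Delta-V$. Absorbing a small contribution from infinity is in the spirit of the self-improving estimates of \cite{KuS,KK,KL}. The passage from survival probabilities to kernels is used in \cite{BGR,CKW}. Lemma \ref{l:int} is the usual Dynkin--Hunt argument. Finally, the use of the semigroup property and of $\phi_1$ in Lemma \ref{l:low2} and in Case 2 of Lemma \ref{l:up2} follows \cite[Lemmas 4.2, 4.4 and 4.7]{CKW}. An integral akin to $J$ appears in the large-time bounds of \cite[Theorem 1.1]{KS}, which also do not need monotonicity of $t_0$.
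\end{itemize}

Section \ref{s:pre} contains the two comparison lemmas. Section \ref{s:small} treats times below the threshold and Section \ref{s:large} times above it. The three theorems are deduced in Section \ref{s:proofs}.

\section{Preliminaries}\label{s:pre}

Assumption {\bf (H)} is in force from now on. The doubling property gives
\begin{equation}\label{e:g}
g(x)\lesssim\la x\ra^m\quad\text{for some }m>0,\qquad g(L\la x\ra)\lesssim g(x)\quad\text{for each fixed }L>0 .
\end{equation}
Moreover $V\lesssim g$ on all of $\R^d$, and we can fix $a>0$ such that
\begin{equation}\label{e:a}
V(z)\ge2ag(y)\quad\text{whenever } |z|\ge|y|/2\ge1 .
\end{equation}
We shall also use the bounds
\begin{equation}\label{e:t0b}
\frac{\alpha\log(2+s)}{4g(s)}\le t_0(s)\le(1+s)^\alpha,\quad s\ge0 .
\end{equation}
The second is clear from \eqref{e:t0}. For the first, $\theta=t_0(s)g(s)$ solves $\theta e^\theta=g(s)(1+s)^\alpha$, so that $e^{2\theta}\ge1+\theta e^\theta\ge1+(1+s)^{\alpha/2}\ge(2+s)^{\alpha/2}$.

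The next lemma is the source of all our upper bounds.

\begin{lemma}\label{l:key}
There is a constant $A>0$ with the following property. Let $\nu$ be a $\sigma$-finite measure on $\R^d$, and put
\[
u(t,y)=\int p(t,x,y)\,\nu(dx),\qquad u_0(t,y)=\int q(t,x,y)\,\nu(dx).
\]
If $|y|\ge2$, $t>0$ and $M\ge0$ satisfy
\begin{equation}\label{e:mass}
\int_{B_{|y|}}u(t-s,z)\,dz\le Me^{asg(y)},\quad 0<s<t,
\end{equation}
then
\[
u(t,y)\le e^{-2atg(y)}u_0(t,y)+AM\,\big(1\wedge tg(y)\big)H(y).
\]
\end{lemma}

\begin{proof}
Let $\mu=2ag(y)$ and $\Phi(s)=\exp\big(-\mu s-\int_s^tV(X_r)\,dr\big)$. Paths are bounded on $[0,t]$, so $\Phi$ is absolutely continuous, with $\Phi'(s)=(V(X_s)-\mu)\Phi(s)$ a.e. By \eqref{e:a} we have $\mu-V\le\mu\I_{B_{|y|/2}}$, and hence
\[
\exp\left(-\int_0^tV(X_r)\,dr\right)=\Phi(0)\le e^{-\mu t}+\mu\int_0^t\I_{B_{|y|/2}}(X_s)\Phi(s)\,ds .
\]
Multiply by $f(X_t)$, where $f\ge0$ is bounded, and take $\Ee_y$. The Markov property at time $s$ gives
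\[
T_t^Vf(y)\le e^{-\mu t}\Ee_yf(X_t)+\int_0^t\mu e^{-\mu s}\int_{B_{|y|/2}}q(s,y,z)\,T^V_{t-s}f(z)\,dz\,ds .
\]
In the inner integral $|y-z|\ge\la y\ra/3$, so $q(s,y,z)\le cs\la y\ra^{-d-\alpha}$ by \eqref{e:q}. As $f$ is arbitrary,
\[
p(t,x,y)\le e^{-\mu t}q(t,x,y)+\frac{c}{\la y\ra^{d+\alpha}}\int_0^t\mu se^{-\mu s}\int_{B_{|y|}}p(t-s,x,z)\,dz\,ds
\]
for almost every $x$. The inner integral is continuous in $x$ and at most $1$, so this holds for every $x$. Now integrate against $\nu(dx)$, use \eqref{e:mass}, and note that
\[
\int_0^t\mu se^{-\mu s/2}\,ds\le t\wedge\frac4\mu\lesssim\frac{1\wedge tg(y)}{g(y)} .\qedhere
\]
\end{proof}

When $\nu$ is Lebesgue measure, $u(t,\cdot)=T_t^V1$ and $u_0=1$. When $\nu=\delta_x$, we have $u(t,\cdot)=p(t,x,\cdot)$, and the left side of \eqref{e:mass} is at most $T^V_{t-s}1(x)$.

The lower bounds rest on the opposite comparison.

\begin{lemma}\label{l:int}
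There is $c>0$ such that $p(t,x,y)\ge\frac12e^{-ctg(r)}q(t,x,y)$ whenever $|x|,|y|,t^{1/\alpha}\le r$.
\end{lemma}

\begin{proof}
Let $\Lambda\ge2$, let $\tau$ be the exit time of $X$ from $B_{\Lambda r}$, and let $f\ge0$ be bounded and vanish outside $B_r$. By \eqref{e:q}, $q(t,x,\cdot)\gtrsim tr^{-d-\alpha}$ on $B_r$. Since $|X_\tau|\ge\Lambda r$, the strong Markov property and \eqref{e:q} give
\[
\Ee_x[f(X_t);\tau\le t]\lesssim t(\Lambda r)^{-d-\alpha}\|f\|_1\lesssim\Lambda^{-d-\alpha}\,\Ee_xf(X_t),
\]
with constants depending only on $d$ and $\alpha$. Fix $\Lambda$ so large that the left side is at most $\frac12\Ee_xf(X_t)$. On $B_{\Lambda r}$ we have $V\le cg(r)$, so
\[
T_t^Vf(x)\ge e^{-ctg(r)}\Ee_x[f(X_t);\tau>t]\ge\tfrac12e^{-ctg(r)}\Ee_xf(X_t).
\]
The claim follows from the continuity of the kernels.
\end{proof}

\section{Two-sided estimates when $0<t\le Lt_0(|x|\wedge|y|)$ for any $L>0$}\label{s:small}

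In this section $L>0$ is fixed, and constants may depend on it. We work in the region
\begin{equation}\label{e:reg}
|x|\le\la y\ra,\qquad 0<t\le L\la x\ra^\alpha .
\end{equation}
By \eqref{e:t0b}, it contains all $(t,x,y)$ with $|x|\le|y|$ and $0<t\le Lt_0(x)$. In this region $t^{1/\alpha}+|x-y|\lesssim\la y\ra$, so \eqref{e:q} yields
\begin{equation}\label{e:Hq}
\big(1\wedge tg(y)\big)H(y)=\frac{t}{\la y\ra^{d+\alpha}}\left(1\wedge\frac1{tg(y)}\right)\lesssim q(t,x,y)\left(1\wedge\frac1{tg(y)}\right).
\end{equation}

\begin{lemma}\label{l:low1}
There is $c>0$ such that, in the region \eqref{e:reg},
\[
p(t,x,y)\gtrsim q(t,x,y)\left(1\wedge\frac1{tg(y)}\right)e^{-ctg(x)}\gtrsim\big(1\wedge tg(y)\big)H(y)e^{-ctg(x)} .
\]
\end{lemma}

\begin{proof}
Put $s=\frac12\big(t\wedge g(y)^{-1}\big)$ and let $|z-x|\le t^{1/\alpha}$. We apply Lemma \ref{l:int} twice, with $r$ a fixed multiple of $\la x\ra$ and of $\la y\ra$ respectively. By \eqref{e:g} and \eqref{e:q}, and since $t-s\ge t/2$ and $sg(y)\le1$,
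\[
p(t-s,x,z)\gtrsim e^{-ctg(x)}t^{-d/\alpha},\qquad
p(s,z,y)\gtrsim\frac{s}{(2t^{1/\alpha}+|x-y|)^{d+\alpha}}\asymp\frac st\,q(t,x,y).
\]
Integrating the product over these $z$ gives the first inequality. The second is \eqref{e:Hq}.
\end{proof}

\begin{lemma}\label{l:up1}
Let $b=a\wedge L^{-1}$. For $|x|\le|y|$ and $0<t\le Lt_0(x)$,
\[
p(t,x,y)\lesssim q(t,x,y)\left(1\wedge\frac1{tg(y)}\right)e^{-btg(x)} .
\]
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{e:surv1}
T_t^V1(x)\lesssim e^{-btg(x)},\quad 0<t\le Lt_0(x).
\end{equation}
If $|x|<2$, then $tg(x)\lesssim1$ and this is trivial. Otherwise apply Lemma \ref{l:key} at the point $x$, with Lebesgue measure and $M=|B_{|x|}|$. It gives $T_t^V1(x)\lesssim e^{-2atg(x)}+t\la x\ra^{-\alpha}$. Since $t/L\le t_0(x)$, we have $t\la x\ra^{-\alpha}\le Le^{-tg(x)/L}$ by \eqref{e:t0}, and \eqref{e:surv1} follows.

If $|y|<2$, then $tg(y)\lesssim1$ and the lemma reduces to $p\le q$. Let $|y|\ge2$. By \eqref{e:surv1}, $T^V_{t-s}1(x)\lesssim e^{-btg(x)}e^{asg(y)}$ for $0<s<t$. Hence Lemma \ref{l:key} with $\nu=\delta_x$ gives
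\[
p(t,x,y)\lesssim e^{-2atg(y)}q(t,x,y)+e^{-btg(x)}\big(1\wedge tg(y)\big)H(y).
\]
For the first term use $e^{-2atg(y)}\lesssim\big(1\wedge\frac1{tg(y)}\big)e^{-btg(x)}$, and for the second use \eqref{e:Hq}.
\end{proof}

\section{Two-sided estimates when $t>Kt_0(|x|\wedge|y|)$ for some $K>0$}\label{s:large}

Since $g$ is unbounded and $H$ is integrable, we can fix $R\ge2$ such that
\begin{equation}\label{e:R}
ag(R)\ge2\lambda_1,\qquad A\int_{\{|z|>R\}}H(z)\,dz\le\frac12 .
\end{equation}
We start by reproving the ground state estimate of \cite{KK}.

\begin{lemma}\label{l:gs}
We have $\phi_1\asymp H$ on $\R^d$. In particular, $\phi_1$ is integrable.
\end{lemma}

\begin{proof}
Lemma \ref{l:low1} gives $p(1,z,y)\gtrsim H(y)$ for $z\in B_1$ and $y\in\R^d$. Hence $\phi_1=e^{\lambda_1}T_1^V\phi_1\gtrsim H$.

For the converse put $I(r)=\int_{B_r}\phi_1(z)\,dz$, and let $|y|\ge R$. Take $\nu(dx)=\phi_1(x)\,dx$ in Lemma \ref{l:key}. Then $u(t,\cdot)=e^{-\lambda_1t}\phi_1$, and $u_0(t,y)\le q(2t,y,y)^{1/2}\|\phi_1\|_2$ tends to $0$ as $t\to\infty$. Since $\lambda_1\le ag(y)$, condition \eqref{e:mass} holds with $M=e^{-\lambda_1t}I(|y|)$. Multiplying the conclusion by $e^{\lambda_1t}$ and letting $t\to\infty$, we get
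\[
\phi_1(y)\le AH(y)I(|y|),\quad |y|\ge R .
\]
Integration over $B_r\setminus B_R$ gives $I(r)\le I(R)+\frac12I(r)$ for $r>R$. Thus $I\le2I(R)$, and $\phi_1\lesssim H$ outside $B_R$. On $B_R$ this holds because $\phi_1$ is continuous.
\end{proof}

The same argument applies to $T^V_t1$. Put
\[
F(t,r)=e^{-\lambda_1t}J(at/2,r).
\]
This function is non-decreasing in $r$. If $|y|\ge r\vee R$, then $\lambda_1+ag(z)/2\le ag(y)$ for all $z\in B_r$, and so
\begin{equation}\label{e:F}
F(t-s,r)\le F(t,r)e^{asg(y)},\quad 0<s<t,\ |y|\ge r\vee R .
\end{equation}

\begin{lemma}\label{l:surv}
For $|x|\ge R$ and $t>0$,
\[
T_t^V1(x)\lesssim e^{-2atg(x)}+H(x)F(t,|x|).
\]
\end{lemma}

\begin{proof}
For $\rho\ge R$ let
\[
N(\rho)=\sup_{t>0,\ 0<r\le\rho}\ \frac1{F(t,r)}\int_{B_r}T_t^V1(z)\,dz .
\]
This is finite, because $\phi_1$ is bounded below on $B_\rho$ and, by symmetry,
\[
\int\phi_1(z)\,T_t^V1(z)\,dz=e^{-\lambda_1t}\|\phi_1\|_1\le F(t,r)\|\phi_1\|_1 .
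\]
Let $R\le|x|\le\rho$. By \eqref{e:F}, Lemma \ref{l:key} applies at the point $x$ with Lebesgue measure and $M=N(\rho)F(t,|x|)$. Therefore
\begin{equation}\label{e:surv2}
T_t^V1(x)\le e^{-2atg(x)}+AN(\rho)H(x)F(t,|x|).
\end{equation}
The first term is at most $e^{-\lambda_1t}e^{-atg(x)/2}$. Integrating over $B_r\setminus B_R$ and using \eqref{e:R}, we obtain
\[
\int_{B_r}T_t^V1(z)\,dz\le\Big(N(R)+1+\tfrac12N(\rho)\Big)F(t,r),\quad R<r\le\rho .
\]
For $r\le R$ this bound holds by the definition of $N(R)$. Hence $N(\rho)\le2N(R)+2$ for every $\rho\ge R$, and \eqref{e:surv2} gives the claim.
\end{proof}

We now choose $K$. Let $k=(1+m/\alpha)(d+\alpha)$, with $m$ from \eqref{e:g}. If $t>Kt_0(x)$, then $tg(x)>\frac{\alpha K}4\log(2+|x|)$ by \eqref{e:t0b}. Also $H(x)\gtrsim\la x\ra^{-m-d-\alpha}$. So we can fix $K\ge1$ such that
\begin{equation}\label{e:K}
tg(x)>g(R)\quad\text{and}\quad\la x\ra^ke^{-atg(x)/2}\lesssim H(x)\qquad\text{for } x\in\R^d,\ t>Kt_0(x).
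\end{equation}

\begin{lemma}\label{l:up2}
For $|x|\le|y|$ and $t>Kt_0(x)$, we have $p(t,x,y)\lesssim H(x)H(y)F(t,|x|)$.
\end{lemma}

\begin{proof}
\textbf{Case 1: $|x|\ge R$.} By Lemma \ref{l:surv} and \eqref{e:F},
\[
T^V_{t-s}1(x)\lesssim\big(e^{-atg(x)}+H(x)F(t,|x|)\big)e^{asg(y)},\quad0<s<t .
\]
Hence Lemma \ref{l:key} with $\nu=\delta_x$ gives
\begin{equation}\label{e:three}
p(t,x,y)\lesssim e^{-2atg(y)}q(t,x,y)+e^{-atg(x)}H(y)+H(x)H(y)F(t,|x|).
\end{equation}
Since $tg(x)\ge1$ and $g\ge1$,
\[
\la y\ra\le\la x\ra(1+|x-y|)\le\la x\ra g(x)^{1/\alpha}\big(t^{1/\alpha}+|x-y|\big).
\]
By \eqref{e:q} and \eqref{e:g}, it follows that $q(t,x,y)\lesssim\la x\ra^k\,tg(y)H(y)$. Moreover, $tg(y)e^{-2atg(y)}\lesssim e^{-atg(x)}$. So, by \eqref{e:K} and \eqref{e:R}, the first two terms in \eqref{e:three} are at most a constant times
\[
\la x\ra^ke^{-atg(x)}H(y)\lesssim e^{-atg(x)/2}H(x)H(y)\le e^{-\lambda_1t}H(x)H(y)\le H(x)H(y)F(t,|x|).
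\]

\noindent
\textbf{Case 2: $|x|<R$.} Here $t>1$ by \eqref{e:K}, and $q(1,x,z)\lesssim\la z\ra^{-d-\alpha}$. Lemma \ref{l:key} with $\nu=\delta_x$ and $M=1$ gives $p(1,x,z)\lesssim H(z)$ for $|z|\ge2$. For $|z|<2$ the same bound follows from $p\le q$. By Lemma \ref{l:gs},
\[
p(t,x,y)=\int p(1,x,z)p(t-1,z,y)\,dz\lesssim T^V_{t-1}\phi_1(y)\lesssim e^{-\lambda_1t}H(y).
\]
This suffices, since $H\asymp1$ on $B_R$.
\end{proof}

\begin{lemma}\label{l:low2}
There is $c>0$ such that for $|x|\le|y|$ and $tg(x)\ge1$,
\[
p(t,x,y)\gtrsim e^{-\lambda_1t}H(x)H(y)J(ct,|x|).
\]
\end{lemma}

\begin{proof}
Let $E=\{z:|z|\le\la x\ra,\ \la z\ra^\alpha\ge t/2\}$. For $z\in E$, Lemma \ref{l:low1} with $L=1$ applies to both $p(t/2,z,x)$ and $p(t/2,z,y)$. Therefore
\begin{equation}\label{e:E}
p(t,x,y)\ge\int_Ep(t/2,z,x)p(t/2,z,y)\,dz\gtrsim H(x)H(y)\int_Ee^{-ctg(z)}\,dz .
\end{equation}
If $t\le2$, then $E$ contains both $B_1$ and $B_{|x|}$, and the claim follows. In particular, by symmetry and Lemma \ref{l:gs}, $p(2,z,y)\gtrsim\phi_1(z)H(y)$ for all $z,y\in\R^d$. For $t>2$ this gives
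\[
p(t,x,y)\gtrsim H(y)\,T^V_{t-2}\phi_1(x)\gtrsim e^{-\lambda_1t}H(x)H(y).
\]
Adding this to \eqref{e:E} finishes the proof, because $\int_{B_{|x|}\setminus E}e^{-ctg(z)}\,dz\lesssim t^{d/\alpha}e^{-ct}\lesssim1$.
\end{proof}

\section{Proofs of main results}\label{s:proofs}

\begin{proof}[Proof of Theorem $\ref{th:large}$]
By \eqref{e:K}, $t>Kt_0(x)$ implies $tg(x)\ge1$. Apply Lemmas \ref{l:up2} and \ref{l:low2}, with $C_5=a/2$ and with $C_3$ the constant $c$ of Lemma \ref{l:low2}.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{th:main}$]
Part (1) holds for every $C_0>0$, by Lemmas \ref{l:low1} and \ref{l:up1} with $L=C_0$. For the other parts take $C_0=KC_*^2$. Theorem \ref{th:large} then applies for $t>C_0t_0(x)$, and it remains to estimate $J$. We have $J\ge1$. By \eqref{e:K} and the integrability of $H$,
\begin{equation}\label{e:D}
J(C_5t,|x|)\lesssim1+\int_De^{-C_5tg(z)}\,dz,\qquad D=\{z\in B_{|x|}:t\le Kt_0(z)\}.
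\end{equation}
Thus \eqref{e:iu} holds whenever $t>C_0t_0(x)$ and $D$ is empty.

If $t_0$ is almost increasing and $t>C_0t_0(x)$, then $Kt_0(z)\le KC_*^2t_0(x)<t$ for $z\in B_{|x|}$. So $D$ is empty, which proves (2-i).

Let $t_0$ be almost decreasing, and put $\tilde C_0=C_0C_*h(0)$ and $C_4=(KC_*)^{-1}$. If $t>\tilde C_0$, then $t>C_0t_0(z)$ for all $z\in\R^d$, and \eqref{e:iu} follows again. Now let $C_0t_0(x)<t\le\tilde C_0$. Then $e^{-\lambda_1t}\asymp1$, and \eqref{e:h} gives $h(|x|)<C_4t\le t$. So the sets in the definitions of $s_0(t)$ and $s_0(C_4t)$ both contain $|x|$. In particular $s_0(t)\le2\vee|x|$, whence
\[
\int_{B_{s_0(t)}}e^{-C_3tg(z)}\,dz\lesssim J(C_3t,|x|).
\]
This gives the lower bound in \eqref{e:mid}. Every $z\in D$ satisfies $h(|z|)\ge C_4t$, so $D\subset B_{s_0(C_4t)}$. Also $B_2\subset B_{s_0(C_4t)}$ and $\int_{B_2}e^{-C_5tg(z)}\,dz\gtrsim1$. The upper bound in \eqref{e:mid} now follows from \eqref{e:D}.
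\end{proof}

\begin{proof}[Proof of Theorem $\ref{th:green}$]
Put $\theta=1/g(x)\le1$ and
\[
w(t)=\frac{t\wedge g(y)^{-1}}{(t^{1/\alpha}+r)^{d+\alpha}},\qquad W=\int_0^\theta w(t)\,dt .
\]
Lemma \ref{l:low1} gives $G^V(x,y)\gtrsim W$. Lemma \ref{l:up1} with $L=K$, Theorem \ref{th:large} and the bound $J(\cdot,|x|)\lesssim\la x\ra^d$ give
\[
G^V(x,y)\lesssim W+\int_\theta^\infty w(t)e^{-bt/\theta}\,dt+\frac{H(y)}{g(x)} .
\]
Since $w(t)/t$ is non-increasing, the integral is $\lesssim\theta w(\theta)\le2W$. The last term is also $\lesssim\theta w(\theta)$, because $\theta^{1/\alpha}+r\le2\la y\ra$. Hence $G^V(x,y)\asymp W$.

If $r^\alpha\ge\theta$, then
\[
W\asymp r^{-d-\alpha}\int_0^\theta\big(t\wedge g(y)^{-1}\big)\,dt\asymp\frac{r^{-d-\alpha}}{g(x)g(y)}.
\]
If $r^\alpha<\theta$, then $r<1$, so $g(y)\asymp g(x)$ and
\[
W\asymp r^{\alpha-d}+\int_{r^\alpha}^\theta t^{-d/\alpha}\,dt\asymp r^{\alpha-d}\,Q(\theta/r^\alpha).
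\]
In both cases this is the asserted estimate.
\end{proof}

\end{document}
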